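# SYMPLECTIC DESINGULARIZATIONS OF MODULI SPACES OF SHEAVES ON AN ARBITRARY K3.

Claude

*Autonomous unpublished manuscript*

## 0. Introduction.

Let $X$ be a complex $K3$ surface, projective or not, let $\omega$ be a Kähler class on $X$, and let $v=(r,\xi,a)$ be a Mukai vector with $r>0$ and $v^2>0$. Write $v=mw$ with $w$ primitive and $w^2=2k$, and call $(m,k)$ the *type* of $v$. We study the moduli space $M_v(X,\omega)$ of semistable sheaves when $m\ge2$.

For a projective surface with a generic polarization the picture is complete. O'Grady [O] considered rank-two sheaves with $c_1=0$ and $c_2=c\ge4$ even, which have type $(2,c/2-1)$. He constructed a symplectic desingularization for $c=4$, and he suspected that there is no smooth symplectic model for $c\ge6$. Lehn and Sorger [LS] showed that for type $(2,1)$ it suffices to blow up the singular locus. Kaledin, Lehn and Sorger [KLS] proved that the other types with $m\ge 2$ have no symplectic desingularization (see also [KL, CK]).

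Much less is known on a non-projective surface. When $r$ and $\xi$ are coprime, Perego and Toma [PT] proved that the moduli space is a compact symplectic manifold, deformation equivalent to a Hilbert scheme. Perego [P] conjectured that it is Kähler, and Liu and Shen [LiS] recently proved this. Coprimality excludes strictly semistable sheaves, and with them all of O'Grady's spaces. So one asks:

$$\text{Does the classification survive when nothing is assumed to be projective?}\tag{0.1}$$

We prove that it does.

**(0.2) Theorem.** *Let $X$ be any $K3$ surface, let $v$ have type $(m,k)$ with $m\ge2$, and let $\omega$ be a $v$-generic Kähler class. The semistable sheaves with Mukai vector $v$ have a coarse moduli space $M=M_v(X,\omega)$, with the following properties.*

1. *$M$ is a normal irreducible compact Kähler symplectic variety of dimension $v^2+2$, and its smooth locus is the stable locus. It is a locally trivial deformation of a moduli space of type $(m,k)$ on a projective $K3$.*
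2. *If $(m,k)=(2,1)$, the blow-up of the reduced singular locus is a symplectic desingularization of $M$. It is a compact hyperkähler manifold, deformation equivalent to O'Grady's tenfold.*
3. *If $(m,k)\ne(2,1)$, then $M$ has no symplectic desingularization, Kähler or not, and $M$ is not bimeromorphic to a compact Kähler symplectic manifold.*

For O'Grady's own space we also remove genericity, so that no hypothesis on the surface or on the polarization is left.

**(0.3) Theorem.** *Let $X$ be any $K3$ surface and $\omega$ any Kähler class. The semistable sheaves of rank two with $c_1=0$, $c_2=4$ have a normal irreducible compact coarse moduli space. It has a symplectic desingularization which is a hyperkähler manifold deformation equivalent to O'Grady's tenfold.*

The proof rests on the fact that $X$, with a suitable Kähler class in the chamber of $\omega$, is an *arbitrarily small* deformation of one fixed polarized $K3$. We deduce this from Ratner's theorem. Its use on period domains is due to Verbitsky [V], and it serves to pass from projective to non-projective varieties in [BL1, BL2, ASV]. Here the Kähler class has to be carried along, and we do this with a horocycle contained in the chamber.

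It remains to deform the projective moduli space, together with its modular meaning, in non-algebraic directions. We deform a fine moduli space of pairs and then contract it. For $m=1$ the same construction gives another proof of the theorem of Liu and Shen. Item (3) needs a separate idea, because the factoriality argument of [KLS] (see also [BS]) applies to desingularizations which are schemes.

We do not treat non-generic classes for Mukai vectors other than that of (0.3). Nor do we exclude non-Kähler symplectic models which fail to map holomorphically to $M$.

**Organization of the paper.**

§1. We reduce to small deformations of a polarized $K3$.

§2. We construct the moduli space over such deformations.

§3. We prove Theorem (0.2).

§4. We prove Theorem (0.3).

**Notation and results in constant use.**

We set $v(E)=\mathrm{ch}(E)\sqrt{\mathrm{td}_X}$, so that $\chi(E,F)=-\langle v(E),v(F)\rangle$, and $\Delta(E)=v(E)^2+2\,\mathrm{rk}(E)^2$. The words *stable* and *semistable* refer to torsion-free sheaves and to the reduced polynomial $\int\mathrm{ch}(E)e^{t\omega}\mathrm{td}_X/\mathrm{rk}(E)$. The prefix $\mu$ refers to the slope.

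A *coarse moduli space* corepresents the functor of flat families among Hausdorff complex spaces, and its points are the S-equivalence classes. A *symplectic desingularization* is a proper bimeromorphic holomorphic map from a complex manifold on which the symplectic form extends without degenerating.

Put $\kappa=r^2(v^2+2r^2)$. A *$v$-wall* is a hyperplane $D^\perp$, where
$$D=r\eta-j\xi,\qquad \eta\in NS(X),\qquad 0<j<r,\qquad -\kappa/4\le D^2<0.$$
The walls cut the Kähler cone into *chambers*, whose elements are called *$v$-generic*. For O'Grady's vectors this is his notion of genericity.

A Kähler class is *very generic* if it is orthogonal to no $D\in NS(X)$ with $-\kappa\le D^2<0$. This condition is open as the surface and the class vary together. Indeed, only finitely many integral classes of bounded square are orthogonal to some member of a compact set of positive three-planes.

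Let $H$ be a generic ample class on a projective $K3$, and let $u$ have positive rank. We use the following.

**(0.4)** [Mk1, Mk2, Y, KLS] Suppose $u^2>0$, or $u$ is primitive and $u^2\ge-2$. Then $M_u$ is a normal irreducible projective variety of dimension $u^2+2$. The semistable locus $R$ of the Quot-scheme is normal and irreducible, and stable sheaves are dense in it.

**(0.5)** [KLS, LS, PR1, PR2] Suppose $u$ has type $(m,k)$ with $m\ge2$, $k\ge1$. Then $M_u$ is a primitive symplectic variety, singular exactly at the strictly semistable points. For type $(2,1)$, the blow-up of the reduced singular locus is a symplectic desingularization, deformation equivalent to O'Grady's tenfold. It has $b_2=24$, while $b_2(M_u)=23$. For the other types, $M_u$ is locally factorial and terminal, and its smooth locus is simply connected.

## 1. Reduction to small deformations.

### 1.1. Chambers.

Let $E$ have rank $r$ and a filtration with torsion-free quotients $E_i$ of rank $r_i$. Put $x_i=c_1(E_i)/r_i-c_1(E)/r$. Then
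$$\Delta(E)/r=\sum\Delta(E_i)/r_i-\sum r_ix_i^2.$$
A $\mu$-stable sheaf is simple, so it has $v^2\ge-2$ and $\Delta\ge0$. By the identity and the Hodge index theorem, $\mu$-semistable sheaves also have $\Delta\ge0$. Hence, when the $E_i$ are $\mu$-semistable,
$$-\sum r_ix_i^2\le\Delta(E)/r.\tag{1.1.1}$$
We record two standard consequences (compare [HL, 4.C]).

**(1.1.2)** Let $E$ be $\mu$-semistable, and let $F\subset E$ have the same slope. Then $D(F):=r\,c_1(F)-\mathrm{rk}(F)c_1(E)$ is zero or satisfies $-r^2\Delta(E)/4\le D(F)^2<0$.

**(1.1.3)** Fix $v(E)$. A bound on the Harder–Narasimhan slopes leaves finitely many possibilities for the first Chern classes of the factors, uniformly for $(X,\omega)$ in a compact family. This holds because $2(x\cdot\omega)^2/\omega^2-x^2$ is positive definite on real $(1,1)$-classes.

**(1.1.4) Lemma.** *Let $\omega_t$, $0\le t\le1$, be a segment of Kähler classes. Suppose $E$ is $\mu$-semistable for $\omega_0$ but not for $\omega_1$. Then there are $t_0<1$ and $F\subset E$ such that $E$ is $\mu$-semistable for $\omega_{t_0}$ and*
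$$D(F)\cdot\omega_{t_0}=0<D(F)\cdot\omega_1.$$

**Proof.** Let $t_0$ be the last value for which $E$ is $\mu$-semistable. The maximal slope of a subsheaf is a finite convex function of $t$, hence bounded above. By (1.1.3), the maximal destabilizing subsheaves have constant rank and $c_1$ along some sequence decreasing to $t_0$. Take any one of them for $F$. **q.e.d.**

By (1.1.2) and (1.1.4), semistability, stability and S-equivalence of sheaves with Mukai vector $v$ depend only on the chamber of $\omega$.

### 1.2. Approaching a polarized surface.

Given a $K3$ surface $X_0$, let $\mathcal X\to B$ be its Kuranishi family over a small ball. We identify the cohomology of each fiber $X_b$ with that of $X_0$. The notation $(b,\omega)$ always means that $\omega$ is a Kähler class on $X_b$.

**(1.2.1) Proposition.** *Let $\omega$ be $v$-generic on $X$. There are a $K3$ surface $X_0$ with a very generic integral ample class $H$, a sequence $(b_n,\omega_n)\to(0,H)$, and isomorphisms $f_n\colon X\to X_{b_n}$, such that $f_n^*\omega_n$ lies in the chamber of $\omega$ and $f_n^*H\equiv\xi\pmod r$.*

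**Proof.** If $X$ is projective, the chamber meets the ample cone [PT, §3]. Take $X_0=X$ and $H=\xi+rlh$, where $h$ is a very generic integral ample class in the chamber and $l\gg0$.

From now on $X$ is not projective, so $NS(X)$ is negative semidefinite. Let $\Lambda=H^2(X,\mathbf Z)$, let $P\subset\Lambda_{\mathbf R}$ be the period plane, and let $L=SO^0(P^\perp)\cong SO^0(1,19)$, acting trivially on $P$. We may assume that $\omega$ is very generic.

Consider the hyperplanes $D^\perp$ with $D\in NS(X)$ and $-\kappa\le D^2<0$. Let $\mathcal C\ni\omega$ be the region of the positive cone which they cut out. Its elements are Kähler, since all $(-2)$-classes are among the $D$. They are very generic and lie in the chamber of $\omega$.

*I. The region $\mathcal C$ contains horocycles.* There is a non-zero $f$ in the closed positive cone which is orthogonal to $NS(X)$. If $NS(X)$ is degenerate, we take a generator of its kernel. Moving $\omega$, we may assume it is not proportional to $f$. Let $z=\omega-tf$, $t>0$, be the point where this ray leaves the positive cone. Then $z^2=0$, $z\cdot f>0$, and $z\cdot D=\omega\cdot D$ for all $D\in NS(X)$.

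In the definite case our classes $D$ are finite in number, and in the degenerate case they are finite modulo $\mathbf Zf$. So their hyperplanes are locally finite at $z$, and none contains $z$. Thus, in the hyperbolic space of $P^\perp$, the region $\mathcal C$ contains all points near the boundary point $[z]$.

A unipotent one-parameter subgroup $U\subset L$ fixes one boundary point and preserves the horospheres based there. If this point is close to $[z]$, small horospheres lie in $\mathcal C$. Hence there is $\omega'$ with
$$U\omega'\subset\mathcal C.\tag{1.2.2}$$

*II. An orbit closure.* Let $\Gamma\subset SO^0(\Lambda_{\mathbf R})$ be the lattice of integral elements congruent to $1$ modulo $r$. By Ratner's theorem [Ra] and [Sh, Prop. 3.2], the closure of $\Gamma U$ is $\Gamma S$. Here $S$ is the identity component of the real points of the smallest $\mathbf Q$-subgroup containing $U$.

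We can choose $U$ so that (1.2.2) holds and $S\supset L$. Indeed $\mathfrak l=\mathrm{Lie}(L)$ is simple. So for each $\mathbf Q$-subgroup not containing $L$, the elements of $L$ which conjugate a given $U$ into it form a proper analytic subset. There are countably many $\mathbf Q$-subgroups, and Baire's theorem applies.

The isotypic decomposition under $\mathfrak l$ is
$$\mathfrak{so}(\Lambda_{\mathbf R})=\mathfrak l\oplus(P\otimes P^\perp)\oplus\mathfrak{so}(P).$$
So $\mathfrak s=\mathrm{Lie}(S)$ meets the middle summand in $P'\otimes P^\perp$ for a subspace $P'\subset P$. If $P'=0$, then $\mathfrak l=[\mathfrak s,\mathfrak s]$ is rational. Its common kernel $P$ is then rational, and $X$ is projective, contrary to assumption. Hence $P'\neq0$, and taking brackets gives $\mathfrak s=\mathfrak{so}(W)$ with $W=P'\oplus P^\perp$. The subspace $W$ is rational, because $W^\perp$ is the common kernel of $\mathfrak s$.

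*III. The limit surface.* Since $\xi\in W\cap\Lambda$, the rays through classes $H\in W\cap\Lambda$ with $H\equiv\xi\pmod r$ are dense in $W$. After rescaling $\omega'$, we find such an $H$ and an $s\in S$ close to $1$ with $s\omega'=H$. For $s$ close enough to $1$, no $D\in\Lambda$ with $-\kappa\le D^2<0$ is orthogonal to both $sP$ and $H$. By surjectivity of the refined period map [BHPV, Ch. VIII], there is a marked $K3$ surface $X_0$ with period $sP$ on which $H$ is Kähler. Thus $H$ is ample and very generic.

Choose $\gamma_n\in\Gamma$ and $u_n\in U$ with $\gamma_nu_n\to s$. Then $\gamma_nP\to sP$ as oriented planes, and $\omega_n:=\gamma_nu_n\omega'\to H$. For large $n$, the plane $\gamma_nP$ is the period of $X_{b_n}$ with $b_n\to0$, and $\omega_n$ is Kähler on $X_{b_n}$. The Hodge isometry $\gamma_n^{-1}$ takes $\omega_n$ to $u_n\omega'\in\mathcal C$. By the global Torelli theorem it equals $f_n^*$ for an isomorphism $f_n$. **q.e.d.**

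## 2. The moduli space near a polarized $K3$.

In this section $H$ is a very generic ample class on $X_0$, and $v_0=(r,H,a_0)$ has type $(m,k)$. We shrink $B$ freely. Since $H$ does not stay algebraic, we work with twisted sheaves, as in [PT].

Take $r$-th roots of the transition functions of a smooth line bundle on $\mathcal X$ with $c_1=-H$. They define a smooth line bundle $\ell$ twisted by a cocycle $\alpha$ with values in $\mu_r$. For an $\alpha$-twisted sheaf put $\mathrm{ch}(E)=\mathrm{ch}(E\otimes\ell^{-1})e^{-H/r}$ (see [HS]). Riemann–Roch and Subsection 1.1 hold unchanged. Set
$$\bar v=e^{-H/r}v_0=(r,0,-v_0^2/2r).$$

**(2.0.1) Proposition.** *There is a proper flat map $\mathcal M\to B$, with normal connected fibers and central fiber $M_0=M_{v_0}(X_0,H)$, with the following property. For $(b,\omega)$ close to $(0,H)$, the fiber $M_b$ is the coarse moduli space of $\omega$-semistable twisted sheaves on $X_b$ with Mukai vector $\bar v$. Its smooth locus is the stable locus.*

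For the rest of this section "sheaf" means $\alpha$-twisted sheaf.

### 2.1. Preliminaries.

Suppose $\xi'\in NS(X_b)$ and $\xi'\equiv H\pmod r$. An $r$-th root of $\mathcal O(-\xi')$ is then a holomorphic $\alpha$-twisted line bundle, and tensoring with it identifies ordinary sheaves with twisted ones. For very generic $\omega$ this respects (semi)stability and S-equivalence of the sheaves we consider, by (1.1.2). In particular it applies on $X_0$.

Let $\mathcal S$ be the finite set of vectors $u=(r_u,0,s)\in e^{-H/r}H^*(X_0,\mathbf Z)$ with
$$0<r_u\le r,\qquad -2\le u^2\le r_u^2\,\bar v^2/r^2,\qquad u\text{ primitive if }u^2=0.$$
It contains $\bar v$, and (0.4) applies to all its elements. For $(b,\omega)$ close to $(0,H)$, (1.1.2) gives:

**(2.1.1)** If $E$ is $\mu$-semistable and $v(E)\in\mathcal S$, then every subsheaf of slope zero has $c_1=0$.

There are $\mu$-stable ordinary bundles on $X_0$ of rank $2r$, with $c_1=2H$ and arbitrarily large $c_2$ [HL, §5.2]. Twisting one, we obtain a $\mu$-stable twisted bundle $V$ with trivial determinant such that
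$$N_u:=\langle v(V),u\rangle\ge r+2\qquad\text{for all }u\in\mathcal S.$$
Since $H^2(\mathcal End_0V)=0$, the associated $SL_{2r}/\mu_r$-bundle extends to $\mathcal X$. So $V$ extends, and we may assume all its restrictions to fibers are simple. We denote them again by $V$.

We use two general facts.

**(2.1.2)** For flat families $\mathcal E,\mathcal F$ over $T\to B$, the relative $R\mathcal Hom$ is locally a complex of vector bundles in degrees $0,1,2$, compatibly with base change [BPS]. Hence, if $t_n\to t$ and $\phi_n\colon E_{t_n}\to F_{t_n}$ are non-zero, then multiples of a subsequence of the $\phi_n$ converge to a non-zero map $E_t\to F_t$.

**(2.1.3)** Simple sheaves with $c_1=0$ on the fibers have a possibly non-Hausdorff moduli space $\mathrm{Spl}\to B$, with local universal families. It is smooth over $B$, of relative dimension $v(E)^2+2$ at $E$.

Existence in (2.1.3) is [ST, KO], applied on $\mathbf P(V)$, where twisted sheaves become an open class of ordinary sheaves. Smoothness is Mukai's argument. The trace is injective on $\mathrm{Ext}^2(E,E)$ and takes the obstruction of $E$ to that of $\det E$ [LO]. The latter vanishes, since $\det E$ has trivial $r$-th power and hence constant transition functions.

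### 2.2. Pairs on the central fiber.

Fix $u\in\mathcal S$ and write $N=N_u$. Put $\Phi(E)=\mathrm{Ext}^1(V,E)$. A $\mu$-semistable sheaf on $X_0$ of slope zero and rank at most $r$ satisfies
$$\mathrm{Hom}(V,E)=\mathrm{Hom}(E,V)=0.\tag{2.2.1}$$
The functor $\Phi$ is exact on sheaves satisfying (2.2.1), and on them $\dim\Phi(E)=\langle v(V),v(E)\rangle$. It will replace the functor $H^0(E(n))$ in the pairs of Joyce and Song [JS].

Let $E$ be semistable with $v(E)=u$, and assume its stable factors satisfy (2.2.1). A *subobject* of $E$ is zero or a subsheaf with the same reduced polynomial. We say that $\sigma\in\Phi(E)$ *generates* $E$ if $\sigma\notin\Phi(F)$ for every proper subobject $F$.

A vector fails to generate exactly when it is killed by a surjection from $E$ onto one of its stable factors $G$. We have $\dim\mathbf P\mathrm{Hom}(E,G)\le r-1$ and $\dim\Phi(G)\ge r+2$. Therefore:

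**(2.2.2)** The non-generating vectors form a closed algebraic subset of $\Phi(E)$ of codimension at least $3$.

**(2.2.3) Lemma.** *Semistable sheaves on $X_0$ with Mukai vector $u$, together with a generating vector, have a fine moduli space $P_0=P_0(u)$. It is a normal irreducible projective variety of dimension $u^2+N+1$. The forgetful map $\pi\colon P_0\to M_u$ satisfies $\pi_*\mathcal O=\mathcal O$ and $R^1\pi_*\mathcal O=0$. If $\mathcal E$ is the universal sheaf, then $\det\Phi(\mathcal E)$ is $\pi$-ample.*

**Proof.** Write $M_u=R/\!/GL$. Let $T\to R$ be the vector bundle obtained by applying $\Phi$ to the tautological quotient. Then $T$ is affine over $M_u$. The center of $GL$ fixes $R$ and scales the fibers of $T$, so $T/\!/GL=M_u$.

Linearize the action by $\det\Phi$. One-parameter subgroups having a limit in $R$ give weighted filtrations $E_{\ge i}$ by subobjects, and every such filtration arises in this way [HL, §4.4]. The limit of $(E,\sigma)$ exists in $T$ exactly when $\sigma\in\Phi(E_{\ge0})$, and the weight is $\sum_i i\dim\Phi(\mathrm{gr}_iE)$.

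If $\sigma$ generates, then $E_{\ge0}=E$, and the weight of a non-trivial subgroup is positive. If $\sigma\in\Phi(F)$ with $F$ proper, weights $0$ on $F$ and $-1$ on $E/F$ give a negative sum. So the stable and semistable loci both equal the generating locus $T^\circ$. The action there is free, since a non-zero endomorphism cannot kill a generating vector. Hence $P_0=T^\circ/GL$ is a fine moduli space, projective over $M_u$, with $\det\Phi(\mathcal E)$ relatively ample. Normality, irreducibility and the dimension follow from (0.4).

Over an affine open subset of $M_u$, (2.2.2) shows that $T$ has depth at least $3$ along $T\setminus T^\circ$. Thus $H^i(T^\circ,\mathcal O)=H^i(T,\mathcal O)$ for $i=0,1$. Taking invariants gives the assertions on direct images. **q.e.d.**

### 2.3. Deforming the space of pairs.

A *pair* on $X_b$ is a sheaf $E$ with $v(E)=u$ satisfying (2.2.1), together with a vector $\sigma\in\Phi(E)$ killed by no non-zero endomorphism of $E$. This is an open condition, and it does not involve stability.

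**(2.3.1) Lemma.** *Pairs have a fine, possibly non-Hausdorff, moduli space $\mathcal Q\to B$. There is a Hausdorff open subset $\mathcal P=\mathcal P(u)\subset\mathcal Q$ which is proper and flat over $B$. Its fibers $P_b$ are normal and connected, and its central fiber is $P_0$.*

**Proof.** *I. The space $\mathcal Q$.* A pair defines an extension
$$0\to E\to E_\sigma\to V\to0.$$
The long exact sequences give $\mathrm{Hom}(E_\sigma,E)=\mathrm{Hom}(V,E_\sigma)=0$ and $\mathrm{Hom}(E_\sigma,V)=\mathbf C$. So $E_\sigma$ is simple and determines the pair.

Let $\mathcal E'$ be a universal family near $[E_\sigma]\in\mathrm{Spl}$. The relative $R\mathcal Hom(\mathcal E',V)$ is represented by a map $\mathcal O\to\mathcal O^\nu$, where $\nu=1+\langle v(E_\sigma),v(V)\rangle$. On its zero space, near $[E_\sigma]$, there is a surjection $\mathcal E'\to V$, unique up to a unit. Therefore this zero space represents pairs locally. Pairs have no automorphisms, so the local families glue.

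Thus $\mathcal Q$ is locally cut out in $\mathrm{Spl}$ by $\nu$ equations. By GAGA, $P_0$ is open in its central fiber. Since
$$v(E_\sigma)^2+2-\nu=u^2+N+1=\dim P_0,$$
the equations form a regular sequence on the central fiber. Hence $\mathcal Q\to B$ is flat along $P_0$.

*II. Separation.* Suppose $(E,\sigma),(E',\sigma')\in P_0$ are limits of the same sequence in $\mathcal Q$. By (2.1.2) there are a non-zero $\phi\colon E\to E'$ and a scalar $\lambda$ with $\phi\sigma=\lambda\sigma'$. Since $\sigma$ generates, $\lambda\ne0$. Since $\sigma'$ generates, $\phi$ is surjective. So the two points coincide.

The diagonal of $\mathcal Q$ is locally closed. Hence the couples of distinct inseparable points form a closed subset of $\mathcal Q\times\mathcal Q$, and we have seen that it misses the compact set $P_0\times P_0$. So $P_0$ has a Hausdorff neighborhood. Inside it, choose a relatively compact open neighborhood whose closure meets the central fiber in $P_0$. Shrinking $B$ to avoid the image of its boundary, we obtain a proper flat family. Normality and connectedness pass to nearby fibers. **q.e.d.**

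We say that $E$ *occurs* in $P_b(u)$ if $(E,\sigma)\in P_b(u)$ for some $\sigma$. We need two features of $\mathcal P$.

**(2.3.2)** Let $G_0$ be stable on $X_0$ with $v(G_0)=u$. Let $\mathcal U\subset\mathrm{Spl}$ be a small neighborhood of it, with universal family $\mathcal G$. The $\mathbf P^{N-1}$-bundle of lines $\mathbf P\Phi(\mathcal G)\to\mathcal U$ is an open subset of $\mathcal P$, on which $\mathcal E=\mathcal G\otimes\mathcal O(1)$. We fix a section $b\mapsto G_b$ of $\mathcal U\to B$ through $G_0$.

**(2.3.3)** By Serre duality $\mathrm{Ext}^1(E,V)=\Phi(E)^*$. So over $\mathcal P$ there is a universal extension
$$0\to V\boxtimes\Phi(\mathcal E)\to\mathcal W\to\mathcal E\to0.$$
After shrinking $B$, *the sheaf $\mathcal W$ is locally free, and all occurring sheaves are torsion-free.*

To see this, let $E$ occur in $P_0$. Then $H^2(\mathcal Hom(E,V))=\mathrm{Hom}(V,E^{**})^*=0$. So $\mathrm{Ext}^1(E,V)$ surjects onto the finite-length sheaf $\mathcal Ext^1(E,V)$. The universal extension $W$ of $E$ is therefore torsion-free with $\mathcal Ext^1(W,V)=0$, hence locally free. Local freeness is open. So is finiteness of the degeneracy locus of $V^{N}\to W$, which is equivalent to torsion-freeness of the cokernel.

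### 2.4. The nearby fibers.

**(2.4.1) Proposition.** *For $(b,\omega)$ close to $(0,H)$ and $u\in\mathcal S$, the following hold.*

1. *The sheaves occurring in $P_b(u)$ are exactly the semistable sheaves with Mukai vector $u$.*
2. *If $u^2=0$, no stable sheaf has Mukai vector $ju$ with $j\ge2$.*
3. *For $E$ as in (1), $(E,\sigma)\in P_b(u)$ if and only if $\sigma$ generates $E$.*

**Proof.** We use induction on $r_u$. We argue with sequences $(b_n,\omega_n)\to(0,H)$ and pass to subsequences freely. By properness, sheaves $E_n$ occurring in $P_{b_n}(u)$ converge, within the family $\mathcal E$, to a semistable sheaf $E$ on $X_0$.

*I. The $E_n$ are $\mu$-semistable for large $n$.* Represent the $\omega_n$ by converging Kähler forms, and fix a Hermitian metric on $\mathcal W$. By (2.3.3) and the Chern–Weil formula, the degrees of torsion-free quotients of $E_n$ are bounded below uniformly. By (1.1.3) we may assume that the Harder–Narasimhan factors have constant ranks and first Chern classes.

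Suppose the filtrations are non-trivial. Let the last factor $Q_n$ have rank $j$ and first Chern class $x$, so that $x\cdot\omega_n<0$. The locus in $B$ where $x$ has type $(1,1)$ contains $0$. Over it, an $r$-th root of the line bundle with class $rx$ is an $\alpha^j$-twisted line bundle $\mathcal L$ restricting to $\det Q_n$.

The non-zero maps $\wedge^jE_n\to\det Q_n$ are sections of the vector bundle $\mathcal Hom(\wedge^j\mathcal W,\mathcal L)$ on the corresponding fibers. After normalization they converge to a non-zero map $\wedge^jE\to\mathcal L|_{X_0}$. Modulo torsion, $\wedge^jE$ is $\mu$-semistable of slope zero. Hence $x\cdot H=0$.

So all the Harder–Narasimhan slopes tend to zero, and every term $-r_ix_i^2$ in (1.1.1) is non-negative. The integral class $D=r_ux$ therefore satisfies $-D^2\le r_uj\,\Delta(E)\le\kappa$. As $H$ is very generic, $x=0$. This is a contradiction.

*II. The $E_n$ are semistable for large $n$, and stable if $E$ is.* Suppose $E_n$ is not stable. Among its subsheaves of slope zero and smaller rank, choose $F_n$ with $\mathrm{ch}_2/\mathrm{rk}$ maximal, and then of least rank. It is stable, and its reduced polynomial is at least that of $E_n$, strictly so if $E_n$ is not semistable.

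By (2.1.1) and Item (2) in lower rank, $v(F_n)\in\mathcal S$. By induction the $F_n$ converge to a semistable $F$, and $\mathrm{Hom}(F,E)\ne0$ by (2.1.2). So $F$ and $E$ have the same reduced polynomial, and $E$ is not stable. This proves both assertions.

*III. Every stable sheaf occurs.* We adapt an argument of Mukai [Mk2], in the form given in [Ma] and [KLS, §4]. The sheaf $G_b$ of (2.3.2) is stable by Step II. If $u^2=-2$, any stable $F$ with $v(F)=u$ has $\chi(F,G_b)=2$, so $F\cong G_b$. Assume then that $e:=u^2+2\ge2$.

Let $Y\to P_b$ be a resolution which is an isomorphism over the smooth locus, and let $q\colon X_b\times Y\to Y$ be the projection. Put
$$K(F)=Rq_*R\mathcal Hom(F,\mathcal E)[1],\qquad h=c_1(\Phi(\mathcal E))/N.$$
By Grothendieck–Riemann–Roch for compact complex manifolds [BSW], $\mathrm{ch}K(F)$ depends linearly on $v(F)$. We claim that
$$\int_Yc_e(K(G_b))\,h^{N-1}=1.\tag{2.4.2}$$

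The sheaf $G_b$ occurs exactly along $Z=\mathbf P\Phi(G_b)$. This has codimension $e$, and $h|_Z$ is the hyperplane class. Off $Z$, the complex $K(G_b)$ is a vector bundle of rank $e-2$. Near a point of $Z$ it has the form $\mathcal O\to\mathcal O^e\to\mathcal O$. The normal derivatives of the two maps are the Kodaira–Spencer isomorphism and its Serre dual, so the entries of either map generate the ideal of $Z$.

Blow up $Z$, with exceptional divisor $D$, and pull the complex back. Its top cohomology is $\mathcal O_D\otimes\mathcal O_Z(1)$. Its middle cohomology is an extension of a vector bundle $A$ of rank $e-2$ by $\mathcal O_D(D)\otimes\mathcal O_Z(1)$. So its Chern character is $\mathrm{ch}(A)+\exp(h)(\exp(D)+\exp(-D)-2)$, and
$$c(K(G_b))=c(A)\Big(1-\frac{D^2}{(1+h)^2}\Big).$$
Since $Dh^N=0$, the integral in (2.4.2) equals $-\int D\,c_{e-2}(A)$, taken over a fiber $\mathbf P^{e-1}$ of $D\to Z$. On that fiber $c(A)=(1-D^2)^{-1}$, and $-D$ is the hyperplane class. As $e$ is even, the result is $1$.

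Now let $F$ be stable with $v(F)=u$, and suppose it does not occur. There are no non-zero maps in either direction between $F$ and an occurring sheaf. So $K(F)$ is a vector bundle of rank $e-2$, contradicting (2.4.2). Similarly, if $u^2=0$ and $F$ is stable with $v(F)=ju$, $j\ge2$, then $K(F)=0$. This again contradicts (2.4.2), and proves Item (2).

*IV. Every semistable sheaf occurs.* Let $E_n$ be polystable and not stable, with $v(E_n)=u$. By (2.1.1) and induction, its summands converge to semistable sheaves on $X_0$. The direct sum of the limits has a generating vector, by (2.2.2), which extends to a local section of $\Phi$. Since $\mathcal P$ is open in $\mathcal Q$, the sheaf $E_n$ occurs for large $n$.

A semistable $E$ degenerates to $\mathrm{gr}E$ in a family over $\mathbf C$ whose other fibers are isomorphic to $E$. By openness again, $E$ occurs. This proves Item (1).

*V. The vectors.* Suppose $(E_n,\sigma_n)\in P_{b_n}(u)$ and $\sigma_n$ does not generate. Then $\sigma_n$ is killed by a surjection onto a stable factor, which has smaller rank because $\sigma_n\neq0$. By induction and (2.1.2), the limit $\sigma$ is killed by a non-zero map from $E$ to a semistable sheaf with the same reduced polynomial. This is impossible, since $\sigma$ generates $E$.

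Conversely, fix a semistable $E$ on $X_b$. Its generating vectors form a connected set. Those giving points of $P_b$ form a non-empty open subset. This subset is also closed: $P_b$ is compact, and two generating pairs which are limits of one sequence coincide, as in Step II of (2.3.1). **q.e.d.**

### 2.5. Proof of Proposition (2.0.1).

Take $u=\bar v$.

*I. The contraction deforms.* Since $\pi_*\mathcal O=\mathcal O$ and $R^1\pi_*\mathcal O=0$, there are a proper flat deformation $\mathcal M\to B$ of $M_0$ and a $B$-morphism $\Pi\colon\mathcal P\to\mathcal M$ extending $\pi$ [KM, (11.4)]. (To every finite order, the direct image of $\mathcal O_{\mathcal P}$ is a flat deformation of $M_0$. One then applies Artin approximation to the relative Douady space of maps from fibers of $\mathcal P$ to fibers of the Kuranishi family of $M_0$.)

After shrinking, the $M_b$ are normal and connected. The fibers of $\Pi$ are projective, since ampleness of $\det\Phi(\mathcal E)$ on fibers is open.

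Near $[G_0]$, the map $\Pi$ contracts the fibers of the bundle (2.3.2), because it sends them into a Stein open set. The induced map $\mathcal U\to\mathcal M$ is a local isomorphism at $G_0$, since it is one on the central fiber. By properness, $\Pi$ coincides with this bundle over a neighborhood of $[G_0]$. Hence $\Pi_b$ is surjective, and the finite part of its Stein factorization has degree one. By normality,
$$\Pi_{b*}\mathcal O_{P_b}=\mathcal O_{M_b}.\tag{2.5.1}$$

*II. The classifying map.* Let $T$ be the set of generating vectors in the total space of $\Phi(\mathcal E)$ over $P_b$. It is normal and connected. It has two maps to $P_b$, sending $(E,\sigma,\sigma')$ to $(E,\sigma)$ and to $(E,\sigma')$. Their compositions with $\Pi_b$ agree on a non-empty open set by Step I, hence everywhere.

Any flat family of semistable sheaves has generating sections locally on its base. They give local maps to $P_b$, and any two choices together define a map to $T$. So the compositions with $\Pi_b$ glue to a classifying map to $M_b$, compatible with base change. S-equivalent sheaves have the same image, by degeneration to the graded sheaf.

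*III. A vanishing on the fibers.* Trivialize $\mathcal X\to B$ topologically. A Künneth component of $v(\mathcal E)$ gives a class
$$\theta\in H^2(\mathcal P,\mathbf Q)\otimes\big(H^*(X_0,\mathbf Q)/\mathbf Q\bar v\big).$$
Let $y=[\bigoplus G_i\otimes W_i]\in M_0$, with the $G_i$ stable and distinct. Let $R_y$ be the fiber of $R\to M_0$. The restriction of $\theta$ to $\pi^{-1}(y)$ comes from the equivariant cohomology of $R_y$. By the retraction onto the Kempf–Ness set [Ne], this is the equivariant cohomology of the closed orbit. There the class is $\sum c_1(W_i)\otimes v(G_i)$, which vanishes because $v(G_i)\in\mathbf Q\bar v$.

By proper base change, $\theta$ vanishes over a neighborhood of $y$ in $\mathcal M$. After shrinking $B$, it vanishes on all fibers of $\Pi$.

*IV. Each fiber of $\Pi_b$ is one S-equivalence class.* The fibers are connected and projective. So it suffices to consider the family $\mathcal E$ over a smooth connected projective curve $C$ mapping to a fiber. We follow the proof of the positivity lemma of Bayer and Macrì [BM].

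Let $p\colon X_b\times C\to X_b$ be the projection, and let $A$ be a line bundle of large degree on $C$. Then $\mathcal E\otimes A$ has no higher direct image, and $F=p_*(\mathcal E\otimes A)$ surjects onto every $E_c$. By Step III and Riemann–Roch, $v(F)\in\mathbf Q\bar v$.

Moreover $F$ embeds in $\bigoplus E_{c_i}$ for sufficiently many distinct points $c_i$. Indeed the kernel $p_*(\mathcal E\otimes A(-\sum c_i))$ is torsion-free and generically zero. So $F$ is semistable, and all stable factors of all the $E_c$ are among those of $F$.

Hence one stable sheaf $G$ is a subobject of infinitely many $E_c$. By (2.1.2) the direct image of $\mathcal Hom(G,\mathcal E)$ on $C$ is non-zero. A saturated line subbundle $A'$ of it gives a map $G\boxtimes A'\to\mathcal E$ which is non-zero, hence injective, on every fiber. The quotient is a flat family of semistable sheaves whose factors belong to the same finite list. Repeating the argument, we see that all the $E_c$ are S-equivalent.

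*V. The universal property.* A natural transformation from the moduli functor to a Hausdorff complex space is constant on S-equivalence classes. The induced map from $P_b$ factors uniquely through $M_b$, by Step IV and (2.5.1). Every family is locally pulled back from $P_b$, so $M_b$ corepresents the functor.

*VI. The singular locus.* The strictly semistable locus is a finite union of images of compact spaces $P_b(u_1)\times P_b(u_2)$, hence closed. Its complement is the injective image of an open subset of the manifold $\mathrm{Spl}_b$, which has the same dimension. By normality the complement is smooth.

Call $b'$ *good* if there is $(b',\omega')$ in our neighborhood of $(0,H)$ with $\omega'$ a positive multiple of an integral class congruent to $H$ modulo $r$. Good points are dense, since such rays are dense and we can move a period and a Kähler class together by an isometry close to $1$. For good $b'$, the space $M_{b'}$ maps bijectively to a normal projective moduli space of type $(m,k)$, so the two are isomorphic. By (0.5) its strictly semistable points are singular.

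The maps $\mathcal P(u_i)\to B$ are flat, hence open. So every point $[E_1\oplus E_2]\in M_b$ is a limit of strictly semistable points over good $b'$. The union of the singular loci of the fibers is closed, so $[E_1\oplus E_2]$ is singular. **q.e.d.**

**(2.5.2) Remark.** The construction also shows that semistability is open in families of these sheaves on $X_b$. Moreover, every sequence of semistable sheaves has a subsequence converging, within a flat family, to a semistable sheaf.

## 3. Symplectic desingularizations and smooth models.

Let $(X,v,\omega)$ be as in Theorem (0.2), and choose $(X_0,H)$ by (1.2.1). The vector $v_0=e^{(H-\xi)/r}v$ is integral and has type $(m,k)$. By Subsections 1.1 and 2.1 and Proposition (2.0.1), the moduli space $M_v(X,\omega)$ exists, and
$$M_v(X,\omega)\cong M_{b_n}\qquad\text{for all large }n.\tag{3.0.1}$$
It therefore suffices to prove the assertions of (0.2) for $M_b$ with $b$ close to $0$.

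### 3.1. Local triviality.

**(3.1.1) Proposition.** *After shrinking $B$, the family $\mathcal M\to B$ is locally trivial.*

**Proof.** By Namikawa [N2], every flat deformation of a $\mathbf Q$-factorial terminal projective symplectic variety is locally trivial. With (0.5), this settles all types except $(2,1)$.

For type $(2,1)$, let $\widetilde M_0\to M_0$ be the symplectic desingularization. There is a finite surjective map $\mathrm{Def}(\widetilde M_0)\to\mathrm{Def}(M_0)$, covered by a map of the families [N1]. The kernel of $H_2(\widetilde M_0,\mathbf Q)\to H_2(M_0,\mathbf Q)$ is a line, by (0.5). The locus where this line stays of Hodge type maps onto the space of locally trivial deformations [BL1, §4].

Let $t\in\mathrm{Def}(\widetilde M_0)$ lie over the point determined by $b$. Since $M_b$ is normal and singular, the bimeromorphic map $\widetilde M_t\to M_b$ contracts a curve. The class of that curve spans the line, so $t$ belongs to the above locus. As $B$ is reduced, it maps into the space of locally trivial deformations. **q.e.d.**

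Small locally trivial deformations of a primitive symplectic variety are primitive symplectic, and in particular Kähler [BL2, §4]. This completes the proof of Item (1) of (0.2).

For type $(2,1)$, blow up the reduced singular locus of $\mathcal M$. By local triviality we get a smooth proper family whose fibers are the corresponding blow-ups of the $M_b$. Its central fiber is $\widetilde M_0$, so nearby fibers are hyperkähler. This proves Item (2).

### 3.2. Desingularizations which need not be Kähler.

Assume $(m,k)\ne(2,1)$. We now use ordinary sheaves on $X_0$, and write $v_0=mw_0$. Let $G$ be stable with $v(G)=w_0$. By (3.1.1), $M_b$ contains a copy of a neighborhood of $[G^{\oplus m}]\in M_0$. So the first half of Item (3) follows from the next result.

**(3.2.1) Proposition.** *No open neighborhood $U$ of $[G^{\oplus m}]$ has a symplectic desingularization.*

**Proof.** Suppose $\rho\colon Y\to U$ is one. It is an isomorphism over the smooth locus, and its fibers are connected. We show that a large open subset of $Y$ parametrizes simple sheaves. This leads to a compatibility obstruction of the kind studied by Kaplan and Schedler [KaS] for locally projective resolutions.

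*I. Codimensions.* Let $\Sigma$ be a stratum of sums of $t+1$ distinct stable sheaves, with Mukai vectors $m_iw_0$. Its codimension is
$$4k\sum_{i<j}m_im_j-2t.$$
This is at least $6$ for $t=1$, and at least $8$ for $t=2$.

Let $A$ be a component of $\rho^{-1}(\Sigma)$, of codimension $c$. On its smooth locus the symplectic form has rank at least $\dim Y-2c$. This form is pulled back from $\Sigma$, by functoriality of reflexive forms on spaces with rational singularities [KeS]. Hence $2c\ge\mathrm{codim}\,\Sigma$. Thus $c\ge3$ for $t=1$, and $c\ge4$ for $t=2$.

*II. The universal family extends.* Let $[F]\in\Sigma$, with $t=1$ or $2$. By Luna's theorem [Lu], over a small neighborhood $U'$ of $[F]$ the stack of semistable sheaves modulo scalars is $[Z/T]$. Here $T=(\mathbf C^*)^t$, and $Z$ is a normal subspace of codimension $t$ in a saturated open subset of $\mathrm{Ext}^1(F,F)$.

Over the stable locus, $Z\to U'$ is a $T$-torsor. Its associated line bundles extend to coherent sheaves of semi-invariants on $U'$, hence to line bundles on the manifold $Y'=\rho^{-1}(U')$. So the torsor extends to a torsor $\widehat Y\to Y'$. By Step I and Hartogs' theorem, the map to $Z$ extends to an equivariant map $f\colon\widehat Y\to Z$. These extensions are unique, so the resulting maps to the stack agree on overlaps.

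View $df$ as a matrix of size $(d+t)\times d$, where $d=\dim Z$. Every component of the locus where it fails to be injective has codimension at most $t+1$. Off this locus $f$ is a local isomorphism, since $Z$ is normal.

For $t=1$ the degeneracy locus lies over $\Sigma$, so it is empty by Step I. For $t=2$ it again lies over $\Sigma$, by the case $t=1$, and again it is empty. So $f$ is a local isomorphism. The points of its image have finite stabilizers, hence they are simple sheaves. Thus, over the sums of at most three distinct stable sheaves, $Y$ maps to the moduli space of simple sheaves by a local isomorphism.

*III. Signs.* Let $F,F'$ be distinct stable sheaves with vectors $iw_0$ and $(m-i)w_0$. A simple sheaf with these factors has exactly one of them as a subobject, and both alternatives are closed conditions. So the same alternative holds throughout the connected fiber $\rho^{-1}[F\oplus F']$. Put $\varepsilon(F,F')=1$ if $F$ is the subobject, and $-1$ otherwise. By properness of $\rho$ and semicontinuity, $\varepsilon$ is locally constant.

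Restrict $F$ and $F'$ to small connected neighborhoods of $[G^{\oplus i}]$ and $[G^{\oplus(m-i)}]$. The moduli spaces are normal, so the couples of distinct stable sheaves there form a connected set. Hence $\varepsilon$ has a constant value $\varepsilon_i$, and
$$\varepsilon_{m-i}=-\varepsilon_i.\tag{3.2.2}$$

Let $m=i_1+i_2+i_3$ with positive summands. We claim that the three signs $\varepsilon_{i_j}$ are not all equal. Choose distinct stable $F_j$ very close to $[G^{\oplus i_j}]$, and let $E$ be the sheaf at a point of $Y$ over $[F_1\oplus F_2\oplus F_3]$. Some $F_j$ is a quotient of $E$; call the kernel $K$.

By (0.4), $K$ has arbitrarily small stable deformations $K'$. The extension deforms with $K$, since $\mathrm{Hom}(F_j,K)=\mathrm{Ext}^2(F_j,K)=0$. By Step II, the deformed extension appears at a point of $Y$ over $[F_j\oplus K']$. So $\varepsilon_{i_j}=-1$. Starting from a stable subobject of $E$ instead, we find a sign equal to $1$. This proves the claim.

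If $\varepsilon_i=\varepsilon_1$ and $i\le m-2$, the claim gives $\varepsilon_{m-i-1}=-\varepsilon_1$, that is, $\varepsilon_{i+1}=\varepsilon_1$. By induction $\varepsilon_{m-1}=\varepsilon_1$, contradicting (3.2.2). **q.e.d.**

### 3.3. Kähler models.

We finish the proof of Item (3). Suppose $M=M_b$ is bimeromorphic to a compact Kähler symplectic manifold $Y$. Take a Kähler common resolution
$$Y\xleftarrow{\ p\ }Z\xrightarrow{\ q\ }M.$$
Both $Y$ and $M$ are terminal with trivial canonical bundle. So $p$ and $q$ have the same exceptional divisors $D_i$, namely the components of the effective canonical divisor of $Z$.

The locally trivial family $\mathcal M\to B$ has a simultaneous resolution [BL2, §4]. By (0.5), a resolution of $M_0$ is simply connected. Hence so is $Y$, and since $h^{2,0}(Y)=1$ it is an irreducible symplectic manifold.

As $M_0$ is $\mathbf Q$-factorial with rational singularities, the second cohomology of a resolution is spanned by pull-backs and exceptional divisors [KM, (12.1.6)]. The simultaneous resolution transports this property to $M$, and it is independent of the resolution. Thus
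$$H^2(Z,\mathbf R)=q^*H^2(M,\mathbf R)\oplus\bigoplus\mathbf R[D_i],$$
and $p_*q^*\colon H^2(M,\mathbf R)\to H^2(Y,\mathbf R)$ is an isomorphism of Hodge structures.

The image of the Kähler cone of $M$ is therefore open in $H^{1,1}(Y,\mathbf R)$. It consists of direct images of nef classes, so it lies in the modified nef cone. That cone is the closure of the union of the Kähler cones of the hyperkähler manifolds bimeromorphic to $Y$ ([Hu], [Bo, §4]). Replacing $Y$ and $Z$, we may thus assume that a Kähler class $\beta$ on $M$ corresponds to a Kähler class $\beta'$ on $Y$.

Now $q^*\beta-p^*\beta'$ is a real combination $D$ of the $D_i$. The divisor $D$ is $p$-nef and $-D$ is $q$-nef, so $D=0$ by the negativity lemma. Hence $p$ and $q$ contract the same curves. Their fibers are connected by chains of curves, so $Y\cong M$. This is impossible, since $M$ is singular. Theorem (0.2) is proved. **q.e.d.**

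## 4. O'Grady's space for an arbitrary Kähler class.

We prove Theorem (0.3). Let $v=(2,0,-2)$, which has type $(2,1)$. Choose $\omega_+$ in a chamber whose closure contains $\omega$, and put $M_+=M_v(X,\omega_+)$. By (0.2) it suffices to establish the following.

**(4.0.1) Proposition.** *The $\omega$-semistable sheaves with Mukai vector $v$ have a normal coarse moduli space $\overline M$. It is obtained from $M_+$ by contracting finitely many disjoint copies of $\mathbf P^5$ to points.*

**Proof.** *I. Comparing the two notions of semistability.* Let $E$ be $\mu_\omega$-semistable. Suppose it has a saturated rank-one subsheaf of degree zero with first Chern class $\eta\ne0$. By (1.1.2), $\eta^2$ is $-2$ or $-4$. The first value is impossible, since $\eta$ or $-\eta$ would be effective. So $\eta^2=-4$, and $c_2(E)=4$ forces the subsheaf and the quotient to be line bundles. We call such an $E$ *special*.

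Let $I$ be the finite set of line bundles $L$ with $c_1(L)^2=-4$, $c_1(L)\cdot\omega=0$ and $c_1(L)\cdot\omega_+>0$. The special sheaves are the $\omega$-semistable sheaves S-equivalent to $L\oplus L^{-1}$ for some $L\in I$.

By continuity, $\omega_+$-semistable sheaves are $\mu_\omega$-semistable. With (1.1.4), this shows that a non-special sheaf is $\omega$-semistable if and only if it is $\omega_+$-semistable, with the same stable factors. A special sheaf containing $L$ is not $\omega_+$-semistable. The remaining special sheaves are the non-split extensions
$$0\to L^{-1}\to E\to L\to0.\tag{4.0.2}$$
Their only saturated rank-one subsheaf of $\omega$-degree zero is $L^{-1}$. So they are $\omega_+$-stable, by (1.1.4) and (1.1.2).

*II. The contraction.* We have $h^1(L^{-2})=6$ and $H^0(L^{\pm2})=0$. So the extensions (4.0.2) embed a copy $\mathbf P_L$ of $\mathbf P^5$ in the smooth locus of $M_+$, and these copies are disjoint. Each is Lagrangian, so its conormal bundle is the ample bundle $T_{\mathbf P^5}$. By Grauert's criterion there is a contraction $M_+\to\overline M$ onto a normal space, which takes $\mathbf P_L$ to a point $p_L$.

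*III. The classifying map.* Near an $\omega_+$-semistable sheaf the map to $\overline M$ is already defined, by (2.5.2). Let $E$ be a special sheaf containing $L$, and let $K$ be its Kuranishi space. If $E$ does not split, it is simple, and $K$ is smooth of dimension $10$. If it splits, $K$ is a hypersurface in $H^1(L^2)\oplus H^1(L^{-2})$ whose quadratic term is the Serre pairing (compare [O, §1.4]). In either case $K$ is normal.

A saturated line subsheaf of non-negative $\omega$-degree in a nearby bundle has bounded degree and $c_1^2\ge-4$. So there are finitely many candidates for it. By semicontinuity, after shrinking $K$ it must admit a non-zero map to $E$, and so it is $L^{\pm1}$. Thus the bundles parametrized by $K$ are $\omega$-semistable, and they are $\omega_+$-semistable off the analytic subset $K'$ where $\mathrm{Hom}(L,\cdot)\ne0$. This subset is nowhere dense: it has dimension $5$ in the first case, and it omits the extensions (4.0.2) in the second.

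Extend $K\setminus K'\to\overline M$ by sending $K'$ to $p_L$. To check continuity, let $E_n\in K\setminus K'$ tend to $E'\in K'$. By (2.5.2), a subsequence also converges to an $\omega_+$-semistable sheaf $F$, and $\mathrm{Hom}(E',F)\ne0$ by (2.1.2). So $F$ has $L$ or $L^{-1}$ as an $\omega$-stable factor, and $[F]\in\mathbf P_L$. The extension is therefore continuous, and it is holomorphic because $K$ is normal.

These maps on Kuranishi spaces define a natural transformation on all families. Indeed, by openness of versality, the space of isomorphisms between two Kuranishi families is smooth over either base. It is therefore reduced, and compatibility can be checked on points. By Step I the points of $\overline M$ are the S-equivalence classes.

*IV. The universal property.* Any natural transformation to a Hausdorff complex space induces a map from $M_+$. That map is constant on each $\mathbf P_L$, so it factors uniquely through $\overline M$. The factorization is valid on $K\setminus K'$, hence on all of $K$. So $\overline M$ corepresents the moduli functor. **q.e.d.**
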